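# The exact range of the non-commutative cycle lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong, Mingo, Speicher and Wilson proved that a word in a free group has as many good rotations as its cyclic reduction has letters, and that the first letters of these rotations spell a cyclic reduction. We determine all groups with generating sets for which this is true: they are exactly the right-angled Artin groups with their standard generators. Under a non-degeneracy hypothesis, we also characterize the group actions on graphs for which the counting statement alone holds. They include surface groups and special cube complexes. A stable form of the lemma, with its own converse, holds for all Coxeter groups, all graph products and all actions on CAT(0) cube complexes.

## 1. Introduction

### 1.1 Previous results

The Cycle Lemma of Dvoretzky and Motzkin [DM] says that a string of $\pm1$'s with sum $k>0$ has exactly $k$ rotations whose partial sums are all positive.

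Armstrong, Mingo, Speicher and Wilson extended it from $\mathbb Z$ to free groups. A word has *good reduction* if no nonempty prefix reduces to $1$ and its free reduction is cyclically reduced.

**Theorem ([AMSW]).** *If a word $w$ in a free group has a cyclic reduction of length $k$, then exactly $k$ rotations of $w$ have good reduction. Their first letters, read in order, spell a cyclic reduction of $w$.*

To my knowledge this is the most general cycle lemma for groups in the literature, and no converse is known.

### 1.2 Good words in an arbitrary group

A *marked group* $(G,S)$ is a group with a generating set $S=S^{-1}$, $1\notin S$. We allow $S$ to be infinite. Write $|g|$ for word length, and put
$$\|g\|=\min_h|h^{-1}gh|,\qquad \tau(g)=\lim_{m\to\infty}|g^m|/m .$$

A nonempty word $w=s_1\cdots s_n$ is **good** if

1. every nonempty prefix of $w$ is equal in $G$ to a geodesic word beginning with $s_1$;
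2. $w$ is not equal in $G$ to a geodesic word ending with $s_1^{-1}$.

In a free group this is exactly good reduction. The letter $s_i$ **survives** if the rotation $s_i\cdots s_ns_1\cdots s_{i-1}$ is good. Let $\widehat w$ be the subsequence of surviving letters, and let $\nu(w)$ be its length.

For example, take $w=aba^{-1}a$ in $\mathbb Z^2$. No nonempty prefix is trivial, but the first letter is cancelled. The second and fourth letters survive, so $\widehat w=ba$.

The *right-angled Artin group* $A_\Gamma$ of a simple graph $\Gamma$ is generated by the vertices of $\Gamma$, with the relations that adjacent vertices commute.

**Theorem A.** *For a marked group $(G,S)$ the following are equivalent.*

* **(a)** *For every nonempty word $w$, the word $\widehat w$ is a shortest word representing a conjugate of $w$. In particular $\nu(w)=\|w\|$.*
* **(b)** *$G$ is a right-angled Artin group, and $S$ consists of its standard generators and their inverses.*

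The theorem of [AMSW] is (b)⇒(a) for graphs without edges.

### 1.3 The counting statement

The count holds more widely, and we treat it for an arbitrary action of a group $G$ on a connected simple graph $X$. Edges are directed: $e=(e^-,e^+)$, with reverse $\bar e$. The **sector** of $e$ is the vertex set
$$H(e)=\{z: d(z,e^+)<d(z,e^-)\}.$$
An edge $f$ **enters** a set $A$ if $f^-\notin A$ and $f^+\in A$. Put $\|g\|=\min_x d(x,gx)$, the minimum over vertices, and $\tau(g)=\lim d(x,g^mx)/m$.

A **$g$-periodic walk** $\gamma$ consists of $g\in G$, a period $n\ge1$, and a walk $(x_i)_{i\in\mathbb Z}$ with $x_{i+n}=gx_i$. Its step $i$ is the edge $e_i=(x_i,x_{i+1})$. Step $i$ is **good** if
$$x_{i+1},\dots,x_{i+n}\in H(e_i)\qquad\text{and}\qquad g^{-1}x_i\notin H(e_i).$$

Let $\gamma^m$ be the same walk regarded as $g^m$-periodic with period $mn$. A step is **$m$-good** if it is good in $\gamma^m$. It is **stably good** if it is $m$-good for all large $m$. Equivalently, $x_j\in H(e_i)$ for all $j>i$, and $g^{-m}x_i\notin H(e_i)$ for all large $m$. Let $\nu(\gamma)$ and $\nu_\infty(\gamma)$ be the numbers of good and of stably good steps in one period.

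In the Cayley graph of $(G,S)$, the edge $(x,xs)$ has *label* $s$. The sector $H_s:=H(1,s)$ consists of the elements having a geodesic word that begins with $s$. Periodic walks are obtained by reading $\cdots www\cdots$ from a vertex, and their good steps are the surviving letters of $w$.

Consider a wall condition and a nesting condition.

* **(W)** If $f$ enters $H(e)$, then $H(f)=H(e)$.
* **(N)** If $g\in G$, $ge^-\in H(e)$ and $g^{-1}e^-\notin H(e)$, then $gH(e)\subseteq H(e)$.

An **inversion** is an element $g$ with $gH(e)=H(\bar e)$ for some edge $e$.

**Theorem B.**

1. *If* (W) *and* (N) *hold, then $\nu(\gamma)=\tau(g)$ for every $g$-periodic walk $\gamma$. If there are also no inversions, then $\tau(g)=\|g\|$.*
2. *Conversely, suppose that every edge is a good step of some periodic walk, and that $\nu(\gamma)$ depends only on $g$. Then* (W) *and* (N) *hold.*

The first hypothesis in part 2 is automatic for a Cayley graph when $S$ has no involutions, since one-letter words are then good. Some such hypothesis is needed: for trivial $G$ we have $\nu=\tau=0$ on every graph.

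Two sectors **cross** if they cut the vertex set into four nonempty parts. The action has **width at most $d$** if no $d+1$ translates of one sector cross pairwise.

**Theorem C.**

1. *If* (W) *holds, then $\nu_\infty(\gamma)=\tau(g)$ for every $g$-periodic walk $\gamma$.*
2. *Conversely, suppose that every edge is a stably good step of some periodic walk, and that $\nu_\infty(\gamma)$ depends only on $g$. Then* (W) *holds.*
3. *Suppose that $X$ is bipartite and satisfies* (W)*, and that the width is at most $d$. Then a step is stably good if and only if there is $r\in\{1,\dots,d\}$ such that the step is $jr$-good for all $j=1,\dots,d$. If $d=1$, then* (N) *holds.*

Part 3 is a finite test that involves only the powers $w,w^2,\dots,w^{d^2}$.

**Corollary D.**

1. *In the surface group $\langle a_1,\dots,a_{2h}\mid a_1\cdots a_{2h}a_1^{-1}\cdots a_{2h}^{-1}\rangle$, $h\ge2$, every word $w$ has exactly $\|w\|$ good rotations.*
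2. *Let $Y$ be a connected nonpositively curved cube complex whose hyperplanes are embedded and two-sided, for example a special cube complex. Lift a closed edge path to a periodic walk in the universal cover. Its number of good steps per period is the least length of a freely homotopic closed edge path.*
3. *A Coxeter system satisfies $\nu(w)=\tau(w)$ for all $w$ if and only if it is right-angled.*
4. *The identity $\nu_\infty=\tau$ holds for every Coxeter system and every action on a CAT(0) cube complex. It also holds for every graph product, generated by the nontrivial elements of its vertex groups. The finite test applies to finitely generated Coxeter systems, and to finite-dimensional CAT(0) cube complexes with $d$ the dimension.*

Section 6 gives a ballot theorem and an application to random walks.

**Credit for ideas.** Counting last passages is the idea of the classical proofs and of [AMSW]. Condition (W) is modelled on Djoković's characterization of isometric subgraphs of hypercubes [Dj]. That translation length counts orbits of walls is known from Haglund [Ha] and Cornulier [Co], and Lemma 2.2 is a version of that fact. Lemma 2.6 is an analogue of Haglund's axis theorem. Cyclic reduction in right-angled Artin groups was studied by Servatius [Se]. Integrality of $\tau$ for the presentation in Corollary D(1) appears in [WZZ].

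## 2. The counting theorems

We often use the following observation.

> $(*)$ On a geodesic $z_0,\dots,z_k$ we have $z_j\in H(z_i,z_{i+1})$ if and only if $j>i$.

In any graph, sectors are connected, because a geodesic from $z\in H(e)$ to $e^+$ stays in $H(e)$.

**For the rest of this section assume (W).** Let $\mathcal H_x$ be the set of sectors containing $x$.

**Lemma 2.1.** *Every edge enters exactly one sector. Sectors are convex. Moreover $d(x,y)=|\mathcal H_y\setminus\mathcal H_x|$.*

*Proof.* The first statement is (W). By (W) and $(*)$, a sector entered by a geodesic contains its last vertex, does not contain its first vertex, and is entered only once. So a geodesic starting in a sector cannot leave it and come back. Also, the edges of a geodesic from $x$ to $y$ correspond bijectively to $\mathcal H_y\setminus\mathcal H_x$. ∎

Call a sector $H$ **essential for $g$** if there is a vertex $x$ with $g^mx\in H$ and $g^{-m}x\notin H$ for all large $m$.

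**Lemma 2.2.**

1. *If $H$ is essential, then the sectors $g^jH$ are distinct, and the defining property holds for every vertex $x$.*
2. *The essential sectors form exactly $\tau(g)$ orbits under $\langle g\rangle$.*

*Proof.* (1) If $g^pH=H$ with $p\ne0$, then the condition $g^mx\in H$ is periodic in $m$, which is impossible. Any two vertices $x,y$ are separated by only finitely many sectors, so by $g^{-m}H$ for only finitely many $m$. Hence the property passes from $x$ to $y$.

(2) Write $d(x,g^mx)$ as the sum of $|O\cap(\mathcal H_{g^mx}\setminus\mathcal H_x)|$ over the $\langle g\rangle$-orbits $O$ of sectors. If $O$ misses the finite set $\mathcal H_x\triangle\mathcal H_{gx}$, then $O\cap\mathcal H_x$ is $g$-invariant. Such an orbit contributes $0$ and is not essential. Only finitely many orbits remain. The finite ones contribute a bounded amount and are not essential.

For an infinite orbit $\{g^jH\}$, put $A=\{j:x\in g^jH\}$. Its contribution is $|(A+m)\setminus A|$. Since $A\triangle(A+1)$ is finite, the indicator of $A$ is constant near each end of $\mathbb Z$. If it is $1$ near $-\infty$ and $0$ near $+\infty$, which is the essential case, the contribution is $m+O(1)$. Otherwise it is $O(1)$. Divide by $m$ and let $m\to\infty$. ∎

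**Proposition 2.3.** *For every $g$-periodic walk, $i\mapsto H(e_i)$ is a bijection from the stably good steps to the sectors essential for $g$.*

*Proof.* If $i$ is stably good, then $H=H(e_i)$ is essential and $i=\max\{j:x_j\notin H\}$. This gives injectivity.

Let $H$ be essential. Apply Lemma 2.2(1) to $x_0,\dots,x_{n-1}$. It shows that $x_j\in H$ and $x_{-j}\notin H$ for all large $j$. Let $i=\max\{j:x_j\notin H\}$. Then $e_i$ enters $H$, so $H=H(e_i)$, and $i$ is stably good. ∎

Since $H(e_{i+n})=gH(e_i)$, Lemma 2.2(2) and Proposition 2.3 prove **Theorem C(1)**. We now pass from infinitely many periods to one.

**Lemma 2.4.** *If step $i$ is $m$-good and $g^mH(e_i)\subseteq H(e_i)$, then step $i$ is stably good.*

*Proof.* Put $H=H(e_i)$. It contains $x_{i+1},\dots,x_{i+mn}$, and so, by the inclusion, all later vertices. Since $x_i\notin H$, the inclusion also gives $g^{-jm}x_i\notin H$ for $j\ge0$. Thus $H$ is essential for $g^m$. Apply Lemma 2.2(1) to $g^m$ and the vertices $g^lx_i$, $0\le l<m$. It gives $g^{-j}x_i\notin H$ for all large $j$. ∎

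**Lemma 2.5.** *Assume* (N)*. If $H$ is essential for $g$, then $gH\subseteq H$.*

*Proof.* By (N) and Lemma 2.2(1), $g^mH\subseteq H$ for all large $m$. Suppose this inclusion fails for some positive exponent, and let $r$ be the largest one. Put $h=g^r$ and $H_j=h^jH$. Then
$$H_{j+2}\subseteq H_j,\qquad H_{j+1}\not\subseteq H_j\qquad(j\in\mathbb Z).$$
By Lemma 2.2(1), $b(x)=\max\{j:x\in H_j\}$ is defined for every vertex. Clearly $b(hx)=b(x)+1$.

Let $(y,x)$ be an edge with $j:=b(x)>b(y)$. It enters $H_j$, so $H_j=H(y,x)$. Since $y\notin H_{j+1}$, we have $h^{-1}y\notin H_j$. As $hH_j\not\subseteq H_j$, condition (N) forces $hy\notin H_j$, that is, $y\notin H_{j-1}$. On the other hand, $x\in H_{j-2}$ and the edge enters only one sector, so $y\in H_{j-2}$. Hence $b(y)=j-2$.

So the parity of $b$ is constant on the connected graph $X$. This contradicts $b(hx)=b(x)+1$. ∎

Under (N), a good step is stably good by Lemma 2.4. Conversely, if $i$ is stably good, then $gH(e_i)\subseteq H(e_i)$ by Lemma 2.5. So $g^{-1}x_i\notin H(e_i)$, and $i$ is good. Thus:

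> $(**)$ Under (W) and (N), the good steps and the stably good steps are the same.

Hence $\nu(\gamma)=\tau(g)$. The next lemma completes **Theorem B(1)**, the case $\|g\|=0$ being trivial.

**Lemma 2.6.** *Suppose there are no inversions and $n=\|g\|\ge1$. Then there is a $g$-periodic walk of period $n$ all of whose steps are good.*

*Proof.* Choose $x_0$ with $d(x_0,gx_0)=n$, and extend a geodesic from $x_0$ to $gx_0$ periodically. By minimality of $n$, every subwalk of length $n$ is geodesic. By $(*)$ we have $x_{i+1},\dots,x_{i+n}\in H(e_i)$ and $x_{i-n+1}\notin H(e_i)$.

If $x_{i-n}\in H(e_i)$, then $\bar e_{i-n}$ enters $H(e_i)$. This gives $H(\bar e_{i-n})=H(e_i)=gH(e_{i-n})$, so $g$ is an inversion, a contradiction. ∎

In a bipartite graph, $H(\bar e)$ is the complement of $H(e)$. In that case we call the pair $\{H(e),H(\bar e)\}$ the **wall traversed by $e$**.

**Lemma 2.7.** *Let $X$ be bipartite and $H=H(e)$. Suppose that $ge^-\in H$, that $g^{-1}e^-\notin H$, and that $H$ and $gH$ do not cross. Then $gH\subseteq H$.*

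*Proof.* The vertex $e^-$ lies in neither sector, and $ge^-\in H\setminus gH$. If $ge^+\notin H$, then $g\bar e$ enters $H$. Then $H$ is the complement of $gH$, which is impossible because $e^-$ lies in neither. Hence $ge^+\in H\cap gH$. Three of the four parts are nonempty, so $gH\setminus H$ is empty. ∎

**Proof of Theorem C(3).** For $d=1$, Lemma 2.7 gives (N). Now let $d$ be arbitrary and put $H=H(e_i)$.

Suppose step $i$ is $jr$-good for $j=1,\dots,d$. Two of the sectors $H,g^rH,\dots,g^{dr}H$ do not cross. So $H$ and $g^{jr}H$ do not cross for some $1\le j\le d$. Lemmas 2.7 and 2.4 show that $i$ is stably good.

Conversely, let $i$ be stably good. In the same way, $H$ and $g^rH$ do not cross for some $1\le r\le d$. Both are essential, so they meet and their complements meet. Also $g^rx_i\in H\setminus g^rH$. Hence $g^rH\subseteq H$. It follows that $g^{-jr}x_i\notin H$ for all $j\geq 1$, so $i$ is $jr$-good for all $j\ge 1$. ∎

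## 3. The converses

In this section we do not assume (W).

Let $D$ be a closed walk based at the vertex $x_p$ of a $g$-periodic walk. To **insert $D$ at time $p$** is to insert the copy $g^jD$ at time $p+jn$, for every $j$. The result is again $g$-periodic. For an old step with edge $e$, the definitions give two rules.

* It is good afterwards if and only if it was good before and the first copy of $D$ following it lies in $H(e)$.
* It is stably good afterwards if and only if it was stably good before and all copies of $D$ following it lie in $H(e)$.

A **spike** is a closed walk $x,y,x$.

**Lemma 3.1.** *Suppose $\nu(\gamma)$ depends only on $g$. Then inserting a spike $x,y,x$ destroys at most one good step per period. If it destroys one, the return step $(y,x)$ is good. The same holds for $\nu_\infty$ and stably good steps.*

*Proof.* No old step becomes good. The outward step is not good, since it is followed by a return to $x\notin H(x,y)$. So only the return step can compensate for a loss. The stable case is identical. ∎

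**Lemma 3.2.** *Suppose that $H(e)\subseteq H(f)$ whenever $f$ enters $H(e)$. Then* (W) *holds.*

*Proof.* Let $f=(y,x)$ enter $H(e)$, where $e=(a,b)$. Then
$$d(a,y)\le d(b,y)\le d(b,x)+1=d(a,x),$$
so $a\notin H(f)$. Also $b\in H(e)\subseteq H(f)$. Thus $e$ enters $H(f)$, and the hypothesis gives the reverse inclusion. ∎

**Proof of Theorem B(2).** Let $e$ be step $0$ of a $g$-periodic walk in which it is good, and put $H=H(e)$. Let $f=(y,x)$ enter $H$, and let $z\in H$.

Since $H$ is connected, there is a closed walk $D$ in $H$, based at $e^+$, that visits $x$ and then $z$. Insert $D$ at time $1$. Step $0$ remains good. Now insert the spike $x,y,x$ at that visit to $x$. This destroys step $0$, so by Lemma 3.1 the return step $f$ is good. The vertex $z$ follows it within one period, so $z\in H(f)$. Lemma 3.2 now gives (W).

The goodness of $f$ also gives $g^{-1}f^-\notin H(f)=H$. We have therefore shown:

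> If $e$ is a good step of a $g$-periodic walk, then no edge entering $H(e)$ has its tail in $gH(e)$.

To prove (N), suppose $ge^-\in H=H(e)$ and $g^{-1}e^-\notin H$. Follow $e$ by a path in $H$ from $e^+$ to $ge^-$, and extend periodically. In this walk $e$ is good, so no edge entering $H$ has its tail in $gH$. In particular $g\bar e$ does not enter $H$, so $ge^+\in H$. Thus the connected set $gH$ meets $H$ and contains no edge entering $H$. Hence $gH\subseteq H$. ∎

**Proof of Theorem C(2).** Let $e$ be step $0$ of a $g$-periodic walk $\gamma$ in which it is stably good, and put $H=H(e)$. We now need to control all future copies of an inserted walk. Let
$$C=\{z: g^mz\in H\text{ for all large }m\}.$$
We claim that $C$ contains every vertex.

It contains $x_0$. If the claim fails, there is a closed walk $D$ in $C$, based at $x_0$, through a vertex $x$ with a neighbour $y\notin C$. Choose $m_0\ge1$ with $g^mD\subseteq H$ for all $m\ge m_0$. Choose $m_2>m_1\ge m_0$ with $g^{m_1}y,\,g^{m_2}y\notin H$. Put $M=m_2+1$, and insert $D$ into $\gamma^M$ at time $0$.

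Consider the old steps $-m_ln$ for $l=1,2$. They are distinct modulo the period, and their sectors are $g^{-m_l}H$. The copies of $D$ following them are $g^{jM}D$ with $j\ge0$, and these lie in both sectors. So both steps remain stably good. Inserting the spike $x,y,x$ into $D$ destroys both, contrary to Lemma 3.1. This proves the claim.

Now let $f=(y,x)$ enter $H$ and let $z\in H$. Choose a closed walk $D'$ in $H$, based at $e^+$, that visits $x$ and then $z$. By the claim there is $M'\ge1$ with $g^mD'\subseteq H$ for all $m\ge M'$. Insert $D'$ into $\gamma^{M'}$ at time $1$. Step $0$ remains stably good.

The spike $x,y,x$ at the visit to $x$ destroys step $0$. So $f$ becomes a stably good step, and $z\in H(f)$. Lemma 3.2 gives (W). ∎

## 4. Examples: proof of Corollary D

Suppose the vertex set of $X$ carries a family of partitions such that $d(x,y)$ is the number of partitions separating $x$ from $y$. Then exactly one partition separates the ends of an edge $e$, and $H(e)$ is its part containing $e^+$. An edge entering that part is separated by the same partition. So (W) holds.

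This distance formula is known in three cases:

* for the hyperplanes of a CAT(0) cube complex [Sa];
* for the walls of a Coxeter system [Da];
* for the hyperplanes of a mediangle graph, a class that includes the stated Cayley graphs of graph products (see [Ge, §1 and §2.4]).

In the first two cases the graph is bipartite. Pairwise crossing hyperplanes of a CAT(0) cube complex meet in a common cube [Sa], so the width is at most the dimension. In a finitely generated Coxeter system, the number of pairwise crossing walls is bounded [NR]. This proves **(4)**.

In **(2)**, embedded hyperplanes give width $1$ for the action of $\pi_1Y$, and two-sided hyperplanes exclude inversions. Apply Theorems C(3) and B(1).

For **(3)**, the Cayley graph of a right-angled Coxeter system is the 1-skeleton of a CAT(0) cube complex [Da]. All edges dual to a hyperplane have one label, and crossing hyperplanes have different labels. So the width is $1$. If instead $3\le m_{st}<\infty$ for some generators $s,t$, then the word $st$ is good while $\tau(st)=0$.

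For **(1)**, the Cayley complex is the tiling of the hyperbolic plane by regular $4h$-gons, with $4h$ at each vertex. The segments joining midpoints of opposite sides of tiles form complete lines. These are the walls of the reflection group of the dual tiling, whose Cayley graph is our graph. So the graph is bipartite, it satisfies (W), and its sectors are the half-planes bounded by these lines.

Opposite sides of a tile, directed across their line in the same sense, have the same label. So all edges entering a sector have one label, and those entering its complement have the inverse label. This excludes inversions. Two lines can meet only at the centre of a tile, where they carry different generators. So the width is $1$, and Theorems C(3) and B(1) apply. ∎

## 5. Proof of Theorem A

### 5.1 Right-angled Artin groups satisfy (a)

The Cayley graph of $A_\Gamma$ is the 1-skeleton of the universal cover of the Salvetti complex, which is a CAT(0) cube complex. We use two standard facts about its hyperplanes [Ch, HW].

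* **(R1)** If $s=a^{\pm1}$, the edges entering $H_s$ are the edges $(p,ps)$ with $p$ in the subgroup generated by the neighbours of $a$. In particular, each sector has a well-defined label.
* **(R2)** If two sectors cross, their labels $s,t$ commute and $t\ne s^{\pm1}$.

So (W) holds, the width is $1$, and there are no inversions. All of Section 2 applies.

Let $w$ represent $g$, and put $k=\|g\|$. Theorem B gives $\nu(w)=k$. It remains to show that $\widehat w$ is conjugate to $g$. This is clear if $k=0$, so let $k\ge1$.

List the sectors of the good steps of $\cdots www\cdots$ in order as $(K_j)_{j\in\mathbb Z}$, so that the labels of $K_1,\dots,K_k$ spell $\widehat w$. By Proposition 2.3 and $(**)$, these are all the essential sectors. By Lemma 2.5, $K_{j+k}=gK_j\subseteq K_j$. If $i<j$, then $K_i\setminus K_j$ is nonempty, since it contains the tail of the good step entering $K_j$.

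Let $\alpha$ be the walk given by Lemma 2.6. It enters each $K_j$ once and enters no other sector. By Lemma 2.2(1) and the inclusions above, $\alpha$ has a finite segment from $p$ to $q$ with
$$p\notin K_j\ \text{ for all } j\ge1,\qquad q\in K_j\ \text{ for all } j\le k .$$

We sort the edges of this segment. Suppose two consecutive edges enter $K_j$ and then $K_i$, with $i<j$. Their common vertex lies in $K_j\setminus K_i$, and $K_i\setminus K_j$ is nonempty. Any two essential sectors meet, and so do their complements. Hence $K_i$ and $K_j$ cross.

By (R2) we may interchange the two labels. By Lemma 2.1 the two new edges enter the same two sectors. Since the labels differ, they do so in the opposite order. After finitely many such moves we have a path from $p$ to $q$ that enters its sectors in increasing order.

This path has a subpath, from $y$ to $y'$ say, that enters $K_1,\dots,K_k$ and therefore spells $\widehat w$. The path never leaves an essential sector, because the complement of an essential sector is not essential. Hence
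$$y\in K_j\iff j\le0,\qquad y'\in K_j\iff j\le k .$$
So no $K_j$ separates $gy$ from $y'$.

For every other wall, $y$ and $y'$ lie on the side that contains all of $\alpha$. The same is true of $gy$, because $\alpha$ and this family of walls are $g$-invariant. Thus no wall separates $gy$ from $y'$, and $y'=gy$. Therefore $\widehat w$ represents $y^{-1}gy$. ∎

### 5.2 Only right-angled Artin groups satisfy (a)

Assume (a). Then $\nu(w)=\|w\|$ for all $w$. In particular every one-letter word is good. By Theorem B(2), conditions (W) and (N) hold.

**Lemma 5.1 (rerouting).** *Let $w=s_1\cdots s_n$ be a word all of whose letters survive. Read it along a path $x_0,\dots,x_n$, and put $K_j=H(x_{j-1},x_j)$. Let $f$ be an edge entering $K_j$ with $f^+\in K_1\cap\dots\cap K_n$. Then deleting the $j$th letter of $w$ and appending the label of $f$ gives a conjugate of $w$.*

*Proof.* The intersection is convex and contains $x_n$. Insert at time $n$ a closed walk in it that visits $f^+$. All $n$ old steps remain good.

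Next insert the spike $f^+,f^-,f^+$ at that visit. Since $f$ enters only one sector, $f^-\in K_l$ for all $l\ne j$. So only the step of the $j$th letter is destroyed, and $f$ becomes good by Lemma 3.1. This accounts for all $n$ good steps.

The resulting word $w'$ equals $w$ in $G$, and $\widehat{w'}$ is the word in the statement. Apply (a). ∎

For $s,t\in S$, write $s\sim t$ if $H_t$ is a translate of $H_s$. By (W), this means that some edge labelled $t$ enters $H_s$.

**Step 1. $s\sim t$ if and only if $s$ and $t$ are conjugate. Moreover $s\not\sim s^{-1}$.**

If $s\sim t$, apply Lemma 5.1 to the one-letter word $s$. Conversely, if $t=hsh^{-1}$, then $hH_s$ is essential for $t$. By Proposition 2.3, applied to the word $t$, it equals $t^jH_t$ for some $j$.

By (N), $sH_s\subseteq H_s$. Also $\nu(ss)=\tau(s^2)=2\tau(s)=2$. Suppose $s\sim s^{-1}$. Then an edge labelled $s^{-1}$ enters $sH_s$. Lemma 5.1, applied to $ss$, makes $ss^{-1}=1$ conjugate to $s^2$. This contradicts $\tau(s^2)=2$.

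In particular $S$ contains no involutions.

**Step 2. The Cayley graph is bipartite.**

Otherwise take a shortest odd cycle $(z_i)$, indexed modulo $2r+1$. Such a cycle is isometrically embedded. Let $s_i$ be the label of $(z_i,z_{i+1})$.

The sector $H(z_i,z_{i+1})$ contains $z_{i+r}$ but not $z_{i+r+1}$. Hence $s_i\sim s_{i+r}^{-1}$, so these elements are conjugate. Iterating $2r+1$ times shows that $s_0$ is conjugate to $s_0^{-1}$. This contradicts Step 1.

**Step 3. If $s\sim t$, then $s=t$.**

Suppose $s\ne t$. The word $t^{-1}s$ is nontrivial in $G$, and its conjugates have even length. So both of its letters survive. Read it along the path $t,1,s$. Then $K_1=G\setminus H_t$ and $K_2=H_s$.

Let $f=(y,yt)$ enter $H_s$, so that $yH_t=H_s$. Since $1\notin H_s$, we have $y^{-1}\notin H_t$. If $y\in H_t$, then (N) gives $H_s\subseteq H_t$. Then $s\in H_t$, which forces $s=t$. So $y\notin H_t$.

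The edge $f$ enters only $H_s$, and $H_s\neq H_t$. So $yt\notin H_t$ as well, and $f^+\in K_1\cap K_2$. By Lemma 5.1, $t^{-1}t=1$ is conjugate to $t^{-1}s$, a contradiction.

Each sector now has a well-defined label, and its complement has the inverse label. A closed walk enters each sector as often as it leaves it. Hence the exponent sum of each generator is a well-defined homomorphism $G\to\mathbb Z$.

**Step 4. Sectors with equal or inverse labels do not cross.**

Crossing is unaffected by taking complements. So it suffices to show that $H=H_s$ crosses no translate $gH$. By Step 3, the tail of every edge entering $H$ lies in the stabilizer $P$ of $H$.

Suppose $H$ and $gH$ cross. The connected set $H$ contains an edge entering $gH$, so $gp\in H$ for some $p\in P$. The connected set $G\setminus gH$ contains an edge entering $H$, so $q\notin gH$ for some $q\in P$.

Then $h=q^{-1}gp$ satisfies $h\in H$ and $h^{-1}\notin H$. By (N), $hH\subseteq H$. That is, $gH\subseteq H$, which contradicts crossing.

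**Step 5. If $H_s$ and $sH_t$ cross, then $t\neq s^{\pm1}$ and $st=ts$.**

The first assertion is Step 4. Suppose $w=s^{-1}t^{-1}st$ is nontrivial in $G$. Its subsequence $\widehat w$ is then nontrivial and has zero exponent sums. Hence $\widehat w=w$, and $w$ is geodesic.

Read $w$ along $x_0,\dots,x_4$, with sectors $K_1,\dots,K_4$. By Step 4, $K_1$ and $K_3$ do not cross. By $(*)$, the vertex $x_0$ lies in neither, $x_1$ lies only in $K_1$, and $x_4$ lies in both. So $K_3\subseteq K_1$. Likewise $K_4\subseteq K_2$.

The pair $K_3,K_4$ is a translate of the pair $H_s,sH_t$, so it crosses. The connected set $K_4$ therefore contains an edge $f$ entering $K_3$. Its label is $s$, and its head lies in all four sectors. By Lemma 5.1, $s^{-1}t^{-1}ts=1$ is conjugate to $w$, a contradiction.

**Step 6. The presentation.**

Choose one element from each pair $\{s,s^{-1}\}$. Let $\Gamma$ have these as vertices, with two distinct vertices adjacent when they commute in $G$. There is a surjection $A_\Gamma\to G$. We show it is injective by the usual innermost cancellation argument.

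Let $w$ be a nonempty word that is trivial in $G$. Its closed walk traverses some wall twice. Among all pairs of steps that traverse a common wall, choose one whose positions in $w$ are closest. These two steps traverse the wall in opposite directions, so they bound a subword $sus^{-1}$. If $u$ is empty, cancel $ss^{-1}$.

Otherwise write $u=tu'$, and translate so that the subword starts at $1$. By minimality, the subword traverses the wall of $sH_t$ exactly once. So the vertices $1,\ s,\ su,\ sus^{-1}$ lie in the four different parts determined by $H_s$ and $sH_t$. By Step 5, $st=ts$ in $G$, and hence in $A_\Gamma$.

Replace $st$ by $ts$. The edge $(t,ts)$ enters $H_s$, since $t\notin H_s$ and $ts=st\in H_s$. So the closest pair has moved closer, and the length is unchanged. By induction on the length, and then on this gap, $w$ is trivial in $A_\Gamma$. ∎

## 6. A ballot theorem and random walks

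Suppose a marked group satisfies $\nu(w)=\|w\|$ for all $w$. Rotation preserves conjugacy classes. Averaging over rotations therefore gives a ballot theorem:

> Among the words of length $n$ that represent conjugates of $g$, the proportion of good words is exactly $\|g\|/n$, provided there are such words.

In the same way, a uniformly random word $Z_n$ of length $n$ satisfies
$$\mathbb E\|Z_n\|=n\,\mathbb P(Z_n\text{ is good}).\tag{1}$$
Let $\ell=\lim\mathbb E|Z_n|/n$ be the drift of simple random walk. From (1) we deduce that the expected conjugacy length is $n\ell$ up to an exponentially small error, with no constant term.

**Corollary E.** *Let $\Gamma$ have $v\ge2$ vertices, none adjacent to all the others, and put $\rho=1-(2-\sqrt3)/v$. Then in $A_\Gamma$, for all $n\ge1$,*
$$\bigl|\,\mathbb E\|Z_n\|-n\ell\,\bigr|\le\frac{8n}{1-\rho}\,\rho^{\lfloor(n-1)/2\rfloor}.$$

*Proof.* Consider a walk whose labels $\xi_i,\dots,\xi_{i+j-1}$ are independent and uniform. We claim that steps $i$ and $i+j$ traverse the same wall with probability at most $2\rho^{j-1}$.

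Condition on $\xi_i=s=a^{\pm1}$, and choose a vertex $b\ne a$ not adjacent to $a$. Let $\pi:A_\Gamma\to F(a,b)$ be the map to the free group that kills the other generators. By (R1), the event implies
$$\pi(\xi_{i+1}\cdots\xi_{i+j-1})\in\{1,s^{-1}\}.$$
Simple random walk on $F(a,b)$ has Markov operator of norm $\sqrt3/2$ [Ke]. So the projected walk has operator norm at most $1-\frac2v+\frac2v\cdot\frac{\sqrt3}2=\rho$. The claim follows.

Fix $m\ge0$ and put
$$\varepsilon=2\sum_{j>m}2\rho^{j-1}=\frac{4\rho^m}{1-\rho}.$$
Let $E_i$ be the event that $x_{i+1},\dots,x_{i+m+1}\in H(e_i)$ and $x_{i-m}\notin H(e_i)$. It depends on $2m+1$ consecutive labels. Let $p$ be its probability when these labels are independent and uniform.

Take $n\ge2m+1$ and extend $Z_n$ periodically. Any $n$ consecutive labels are independent. Goodness of step $0$ is equivalent to $E_0$, unless some step $j$ with $m<|j|\le n$ traverses the wall of step $0$. By the claim and (1),
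$$\bigl|\mathbb E\|Z_n\|/n-p\bigr|\le\varepsilon .$$

Next, count the sectors in $\mathcal H_{x_L}\setminus\mathcal H_{x_0}$ by their last entrances. This shows that $|Z_L|$ is the number of $i\in[0,L)$ with $x_{i+1},\dots,x_L\in H(e_i)$ and $x_0\notin H(e_i)$. For $m\le i<L-m$, the claim shows that this event has probability within $\varepsilon$ of $p$. Letting $L\to\infty$ gives $|\ell-p|\le\varepsilon$.

Combine the two estimates with $m=\lfloor(n-1)/2\rfloor$. ∎

**Remark.** In a free group, the number of words $w$ of length $n$ with a prescribed nonempty cyclically reduced $\widehat w$ depends only on $n$ and the length of $\widehat w$ [AMSW]. This further property does not extend to all right-angled Artin groups. In $\mathbb Z^2$ there are $16$ words of length $4$ with $\widehat w=aa$, but $12$ with $\widehat w=ab$.

## References

* [AMSW] C. Armstrong, J. A. Mingo, R. Speicher, J. C. H. Wilson, *The non-commutative cycle lemma*, J. Combin. Theory Ser. A 117 (2010), 1158–1166.
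* [Ch] R. Charney, *An introduction to right-angled Artin groups*, Geom. Dedicata 125 (2007).
* [Co] Y. Cornulier, *Group actions with commensurated subsets, wallings and cubings*, arXiv:1302.5982.
* [Da] M. W. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton University Press, 2008.
* [Dj] D. Ž. Djoković, *Distance-preserving subgraphs of hypercubes*, J. Combin. Theory Ser. B 14 (1973).
* [DM] A. Dvoretzky, Th. Motzkin, *A problem of arrangements*, Duke Math. J. 14 (1947).
* [Ge] A. Genevois, *Rotation groups virtually embed into right-angled rotation groups*, arXiv:2404.15652.
* [Ha] F. Haglund, *Isometries of CAT(0) cube complexes are semi-simple*, arXiv:0705.3386.
* [HW] F. Haglund, D. T. Wise, *Special cube complexes*, Geom. Funct. Anal. 17 (2008).
* [Ke] H. Kesten, *Symmetric random walks on groups*, Trans. Amer. Math. Soc. 92 (1959).
* [NR] G. A. Niblo, L. D. Reeves, *Coxeter groups act on CAT(0) cube complexes*, J. Group Theory 6 (2003).
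* [Sa] M. Sageev, *Ends of group pairs and non-positively curved cube complexes*, Proc. London Math. Soc. 71 (1995).
* [Se] H. Servatius, *Automorphisms of graph groups*, J. Algebra 126 (1989).
* [WZZ] K. Wang, Q. Zhang, X. Zhao, *Word length formulae, normal forms, conjugation and root-finding algorithms in surface groups*, arXiv:2511.12862.
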